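\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\rn}{{\mathbb R}^n}
\newcommand{\X}{{\bf X}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\Hc}{{\mathcal H}_\chi}
\newcommand{\Rc}{{\mathcal R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{{\bf 1}}
\newcommand{\CT}{{\rm C^{\infty}_c}}
\newcommand{\Lt}{{\rm L}^2}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\sprod}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Reg}{Reg}

\begin{document}

\title[Reduced Weyl asymptotics via equivariant wave packets]{Reduced Weyl asymptotics on bounded domains\\ via equivariant wave packets}
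\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G\subset {\rm O}(n)$ be a compact group whose non-principal orbits span a proper subspace of $\rn$, and let $\kappa$ be the dimension of the principal orbits. For an invariant elliptic pseudodifferential operator of order $2m$ on an invariant bounded open set, Cassanas and Ramacher stated a Weyl law in each isotypic component with remainder $O(\lambda^{(n-\kappa-1/4)/2m})$. We give a short proof by means of wave packets concentrated along orbits, without approximate spectral projections, stationary phase or desingularization. The statement itself needs a correction. It holds as it stands if $\kappa\le 3$ or $\kappa=n-1$. For every other group it fails on certain rough domains, and we prove it with the best possible exponent, which has $1/(\kappa+1)$ in place of $1/4$. For Lipschitz domains we obtain $1/2$ in place of $1/4$, for all $\kappa$.
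\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact subgroup of ${\rm O}(n)$ with Lie algebra $\g$ and normalized Haar measure $dg$, and let $\X\subset\rn$ be a non-empty, bounded, $G$-invariant open set. The group acts on $\Lt(\rn)$ by $T(g)f(x)=f(g^{-1}x)$. We fix an irreducible representation $\rho_\chi$ with character $\chi$ and dimension $d_\chi$. Its isotypic component $\Hc\subset\Lt(\rn)$ is the range of the orthogonal projection
\[
P_\chi=d_\chi\int_G\overline{\chi(g)}\,T(g)\,dg .
\]
Functions on $\X$ will be extended by zero, and $\res$ denotes restriction to $\X$.

Let further $A_0$ be a symmetric classical pseudodifferential operator on $\rn$ of order $2m>0$ which commutes with $T$, and whose principal symbol $a=a_{2m}$ satisfies
\begin{equation}\label{ell}
a(x,\xi)\ge C_0|\xi|^{2m},\qquad x\in\X,\ \xi\in\rn,
\end{equation}
with $C_0>0$. We write $A$ for the Friedrichs extension of $\res\circ A_0:\CT(\X)\to\Lt(\X)$, and $A_\chi$ for its part in $\res\Hc$.

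Our subject is the number $N_\chi(\lambda)$ of eigenvalues $\le\lambda$ of $A_\chi$, counted with multiplicity. Its growth is governed by the zero level of the momentum map,
\[
\Omega_0=\{(x,\xi)\in\X\times\rn:\sprod{Lx,\xi}=0\text{ for all }L\in\g\}.
\]
Let $H_0$ be a principal isotropy group, $\kappa=\dim G/H_0$, and $[\rho_{\chi|H_0}:1]$ the dimension of the space of $H_0$-fixed vectors of $\rho_\chi$. We ask for which $\theta>0$ one has
\begin{equation}\label{weyl}
N_\chi(\lambda)=W_\chi\,\lambda^{(n-\kappa)/2m}+O\big(\lambda^{(n-\kappa-\theta)/2m}\big),\qquad\lambda\to+\infty,
\end{equation}
where
\[
W_\chi=\frac{d_\chi[\rho_{\chi|H_0}:1]}{(2\pi)^{n-\kappa}}\,\vol\big([a^{-1}((-\infty,1])\cap\Omega_0]/G\big).
\]
The definition of this volume is recalled in Section 5. The main theorem of Cassanas and Ramacher \cite[Theorem 8]{CR} asserts\footnote{Statements and numbering refer to the arXiv version of \cite{CR}. In Theorem 8 there, ``$\kappa=\dim H_0$'' is a misprint for $\kappa=\dim G/H_0$, the definition used in the rest of that paper.} that \eqref{weyl} holds with $\theta=1/4$ under the following two hypotheses, in which $(\partial\X)_\rho$ is the $\rho$-neighborhood of $\partial\X$:
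\begin{enumerate}
\item[(i)] $\vol(\partial\X)_\rho=O(\rho)$ as $\rho\to0$, and $0\notin\partial\X$;
\item[(ii)] the linear span $F$ of the non-principal orbits is a proper subspace of $\rn$.
\end{enumerate}

Our main result, Theorem \ref{thm:main}, proves this assertion for every group for which it is true, namely for $\kappa\le3$ and for $\kappa=n-1$. If $4\le\kappa\le n-2$, the assertion is false. The first example is ${\rm SO}(5)$ acting on $\R^5\times\R$, with $A_0=-\Delta$. For these groups we prove \eqref{weyl} with $\theta=1/(\kappa+1)$, and Theorem \ref{thm:sharp} shows that no larger value is possible under (i) and (ii). The reason is that the boundary layer has to be measured in the orbit space, that is, by $d\mu(x)=dx/\vol(Gx)$. Indeed, under (ii) alone we shall bound the remainder by a constant times $h^{\kappa-n}\Rc(h)$, where $h=\lambda^{-1/2m}$ and
\begin{equation}\label{R}
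\Rc(h)=\int_\X\min\Big(1,\sqrt{h/\delta(x)}\Big)\,d\mu(x),\qquad \delta(x)=\dist(x,\partial\X\cup F).
\end{equation}
For every $\kappa$, this gives $\theta=1/4$ as soon as $\mu(\X\cap(\partial\X)_\rho)=O(\rho^{1/4})$, and $\theta=1/2$ for Lipschitz domains.

Without symmetries, the problem goes back to Weyl \cite{weyl}, and the sharp remainder on closed manifolds is due to H\"ormander \cite{hoermander}. The leading term in an isotypic component was found by Donnelly \cite{donnelly} and by Br\"uning and Heintze \cite{BH}. Orthogonal actions on $\rn$ were studied in \cite{HR,EH}, and with the help of coherent states in \cite{cassanas}. On closed manifolds, Ramacher \cite{ram16,ram17} treated general actions by resolution of singularities, and reached $\theta=1$ up to logarithms. His results are stronger than ours in that setting, but do not cover boundaries. The only earlier treatment of the present problem that we know of is \cite{CR}. It rests on the approximate spectral projections of Tulovskii, Shubin and Levendorskii \cite{TS,lev}, in the equivariant form developed in \cite{ram08}. Their traces are evaluated by a blow-up, the stationary phase theorem, and the computation of a transversal Hessian.

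The proof below uses none of these tools, and no result of \cite{CR,ram08}. We write $N_\chi(\lambda)$ as the trace of a projection which is dominated by an explicit smoothing operator, and we test this projection on wave packets which lie in $\Hc$ by construction. Only a Bessel inequality and a first order estimate for the packets are needed. Whatever they miss, near $\partial\X$, near the singular orbits, or at high frequencies, is controlled by the trace of the dominating operator. The ingredients are classical. Section 2 is the principle of Birman and Schwinger \cite{birman,schwinger}. The use of coherent states for Weyl asymptotics goes back to Berezin \cite{berezin} and Lieb, see \cite[Chapter 12]{LL} and \cite{frank}, and frames of wave packets serve to count eigenvalues of compact operators in \cite{HIM}. A scale depending on the distance to the singularities is the device of Ivrii's multiscale analysis \cite{ivrii}. The one trace we compute is of the same kind as the heat traces in \cite{donnelly,BH}, and the counterexample is a rotated fractal string, compare Lapidus \cite{lapidus}.

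\section{Reduced spectral asymptotics and the Birman--Schwinger operator}

In this section we replace $A_\chi$ by a compact operator. Throughout the paper,
\[
h=\lambda^{-1/2m},\qquad \nu=n-\kappa,\qquad M_\chi=d_\chi[\rho_{\chi|H_0}:1],\qquad D=-i\nabla,
\]
and $h$ is small. The letters $c,C$ denote positive constants which may depend on $G$, $\chi$, $\X$, $A_0$, but not on $h$ or on the points under consideration.

We have $A_0=p(x,D)$ with a symbol which satisfies, uniformly for $x\in\X$,
\begin{equation}\label{symb}
|\partial_\xi^\alpha p(x,\xi)|\le C_\alpha(1+|\xi|)^{2m-|\alpha|},\qquad |(p-a)(x,\xi)|\le C|\xi|^{2m-1}\quad(|\xi|\ge1).
\end{equation}
Since $A_0$ commutes with $T$, we have $a(gx,g\xi)=a(x,\xi)$. By \eqref{ell} and G{\aa}rding's inequality \cite[p.~51]{GS}, there is a constant $0<c_0\le C_0$ such that
\begin{equation}\label{garding}
(A_0f,f)\ge c_0\norm{|D|^mf}^2-C\norm f^2,\qquad f\in\CT(\X).
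\end{equation}
This inequality extends to the form domain of $A$, so that $A$ has discrete spectrum by Rellich's theorem.

Fix a real radial function $s\in\CT(\rn)$, supported in a ball $|\xi|\le R$, such that
\begin{equation}\label{s}
c_0|\xi|^{2m}+s(\xi)^2\ge3,\qquad\xi\in\rn.
\end{equation}
Let $S:\res\Hc\to\Hc$ be given by $Sf=s(hD)f$. It is a Hilbert--Schmidt operator, because $\X$ is bounded, and $S^*=\res\circ\, s(hD)$. By \eqref{garding} and \eqref{s},
\[
Q=h^{2m}A_\chi-1+S^*S\ge1
\]
for small $h$.

\begin{lemma}\label{lem:BS}
Let $E$ be the spectral projection of $K=SQ^{-1}S^*$ for the interval $[1,\infty)$. Then $N_\chi(\lambda)=\tr E$ and $0\le E\le SS^*$.
\end{lemma}

\begin{proof}
By the variational principle, $N_\chi(\lambda)$ is the largest dimension of a subspace of the form domain of $A_\chi$ on which $\|Q^{1/2}f\|\le\norm{Sf}$. This is the number of singular values $\ge1$ of $SQ^{-1/2}$, which is $\tr E$. Moreover, $E\le K\le SS^*$.
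\end{proof}

Suppose now that $\Theta$ is a linear functional such that $\Theta(B)\le\tr B$ for all trace class operators $B\ge0$ on $\Hc$. Taking $B=E$ and $B=SS^*-E$, we get
\begin{equation}\label{sandwich}
0\le N_\chi(\lambda)-\Theta(E)\le\tr SS^*-\Theta(SS^*).
\end{equation}
We shall construct $\Theta$ in Section 4, and evaluate $\Theta(E)$, $\Theta(SS^*)$ and $\tr SS^*$ in Section 5.

\section{Compact group actions and tubes around principal orbits}

Let $G_x$ be the isotropy group of $x$, and $N_x=(\g x)^\perp$ the normal space of the orbit $Gx$ at $x$. Recall that every $G_x$ contains a conjugate of $H_0$, and that $x$ is called principal if $G_x$ is itself such a conjugate. In this case $G_x$ acts trivially on $N_x$, see \cite[Theorems IV.3.1 and IV.3.2]{bredon}.

Hypothesis (ii) is in force from now on. The subspaces $F$ and $F^\perp$ are invariant. If $0\ne y\in F^\perp$ and $z\in F$, then $G_{y+z}\subset G_y$, and both groups are conjugate to $H_0$. Hence
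\begin{equation}\label{iso}
G_{y+z}=G_y .
\end{equation}
For $x\notin F$, let $d\sigma$ be the Riemannian measure on $Gx$, which is the counting measure if $\kappa=0$, and put
\[
r(x)=\dist(x,F),\qquad V(x)=\sigma(Gx),\qquad d\mu(x)=dx/V(x).
\]
We set $\mu(F)=0$.

\begin{lemma}\label{lem:vol}
One has $\kappa<\dim F^\perp$ and $V(x)\ge c\,r(x)^\kappa$. For $\rho>0$,
\[
\vol\{x\in\X:r(x)<\rho\}\le C\rho^{\kappa+1},\qquad \mu\{x\in\X:r(x)<\rho\}\le C\rho .
\]
In particular, $\mu(\X)<\infty$.
\end{lemma}

\begin{proof}
Let $y$ be the component of $x$ in $F^\perp$, so that $|y|=r(x)$. The orbit $Gy$ has dimension $\kappa$ and lies in a sphere of $F^\perp$. Thus $\kappa<\dim F^\perp$, which gives the bound for the Lebesgue measure. The orthogonal projection maps $Gx$ onto $Gy$, so $V(x)\ge V(y)=|y|^\kappa V(y/|y|)$, and $V$ is continuous and positive on the unit sphere of $F^\perp$. The bound for $\mu$ follows by summing over dyadic ranges of $r$.
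\end{proof}

The next lemma says that at the scale $r(x)$ the orbit $Gx$ has uniformly bounded geometry.

\begin{lemma}\label{lem:tube}
There is a constant $c_1>0$ with the following property. For every $x\notin F$, with $r=r(x)$, there is a linear map $t\mapsto L_t$ from $\g x$ to $\g$ such that $L_tx=t$, $\norm{L_t}\le C|t|/r$, and:
\begin{enumerate}
\item[(a)] If $|gx-x|<2c_1r$, then $g\in e^{L_t}G_x$ for some $t$ with $|t|\le2|gx-x|$.
\item[(b)] The map $\Gamma(t+v)=e^{L_t}(x+v)$, where $t\in\g x$, $v\in N_x$, satisfies $\Gamma'(0)=\1$. On the ball $|t+v|<5c_1r$ one has $\norm{\Gamma''}\le C/r$ and $\norm{\Gamma'-\1}\le1/2$, so that $\Gamma$ is a diffeomorphism of this ball onto its image.
\item[(c)] The map $(gx,v)\mapsto u=g(x+v)$ is a diffeomorphism of $Gx\times\{v\in N_x:|v|<c_1r\}$ onto the $c_1r$-neighborhood of $Gx$. In these coordinates $\dist(u,Gx)=|v|$ and $du=J(v)\,d\sigma\,dv$, and
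\[
J(0)=1,\qquad J\ge c,\qquad|\nabla J|\le C/r,\qquad V(u)=\big(1+O(|v|/r)\big)V(x).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an invariant scalar product on $\g$, and let $\g_y$ be the Lie algebra of $G_y$. For unit vectors $y\in F^\perp$ the following two facts hold with uniform constants:
\begin{gather*}
|Ly|\ge c\norm L\quad\text{for }L\perp\g_y,\\
|gy-y|\ge c\quad\text{unless }g\in e^LG_y\text{ for some }L\perp\g_y\text{ with }\norm L<1/2 .
\end{gather*}
To see this, we may assume by conjugation that $y$ is fixed by $H_0$. Such $y$ form a compact set, and they all have $G_y=H_0$. Since the excepted elements $g$ form a neighborhood of $H_0$, both facts follow by compactness.

By \eqref{iso} and projection onto $F^\perp$, the two facts remain true with $x$ in place of $y$ and $cr$ in place of $c$. Let $L_t$ be the element of $\g_x^\perp$ with $L_tx=t$. The first fact gives $\norm{L_t}\le C|t|/r$. We have
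\[
\Gamma(t+v)=x+\sum_{j\ge0}\frac{L_t^{\,j}\,t}{(j+1)!}+e^{L_t}v .
\]
For $\norm{L_t}<1/2$ the series has norm at least $|t|/2$, so the second fact gives (a). The formula also shows that $\Gamma'(0)=\1$, and that $\norm{\Gamma''}\le C/r$ for $|t+v|<r$. This gives (b) if $c_1$ is small.

The map in (c) is well defined because $G_x$ fixes $N_x$. By choosing a nearest point of $Gx$, we can write any $u$ as $g(x+v)$ with $v\in N_x$ and $|v|=\dist(u,Gx)$. To prove injectivity, let $g(x+v)=x+v'$ with $|v|,|v'|<c_1r$. Then (a) applies to $g$ and yields $\Gamma(t+v)=\Gamma(v')$ with $|t|<4c_1r$. Hence $t=0$, $v=v'$ and $g\in G_x$. Finally, the map is equivariant, and its differential at $(x,v)$ is $\Gamma'(v)$. Therefore $J(v)=\det\Gamma'(v)$, and $V(x+v)/V(x)$ is the Jacobian of the restriction of $\Gamma'(v)$ to $\g x$. The estimates follow from (b).
\end{proof}

\section{Equivariant wave packets}

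We now construct the functional $\Theta$. The function $\delta$ of \eqref{R} is invariant and $1$-Lipschitz, and $\delta\le r$. Put
\[
\ell(x)=\sqrt{h\,\delta(x)},\qquad \eps(x)=\sqrt{h/\delta(x)},\qquad\text{so that}\quad\eps=h/\ell=\ell/\delta\ge\ell/r .
\]
Let $\X_h=\{x\in\X\setminus F:\eps(x)<1/\Lambda\}$, where $\Lambda$ is a sufficiently large constant independent of $h$. On $\X_h$, the length $\ell$ is thus a small fraction of $\delta$ and of $r$.

By Frobenius reciprocity, the $\chi$-isotypic component of $\Lt(Gx,d\sigma)$ has dimension $M_\chi$. If $w$ is a unit vector in it, then $g\mapsto V(x)^{1/2}w(gx)$ is a unit vector in the $\chi$-isotypic component of $\Lt(G)$, which is a fixed finite-dimensional space of smooth functions. Consequently,
\begin{equation}\label{w}
|w|\le CV(x)^{-1/2},\qquad|w(ge^Lx)-w(gx)|\le CV(x)^{-1/2}\norm L .
\end{equation}

\begin{definition}
Fix a real $\varphi\in\CT((0,1))$ with $\int_{\R^\nu}\varphi(|v|)^2dv=1$. For $x\in\X_h$, $\xi\in N_x$ with $|\xi|\le R$, and $w$ as above, the wave packet $\psi=\psi_{x,\xi,w}$ is given by
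\[
\psi(g(x+v))=w(gx)\,J(v)^{-1/2}\,\ell^{-\nu/2}\varphi(|v|/\ell)\,e^{i\sprod{\xi,v}/h},\qquad\ell=\ell(x),
\]
in the tube of Lemma \ref{lem:tube}(c), and by zero outside. For a bounded operator $B$ on $\Hc$ we set
\[
\Theta(B)=\frac1{(2\pi h)^\nu}\int_{\X_h}\big(1-\Lambda\eps(x)\big)\int_{\xi\in N_x,\,|\xi|\le R}\ \sum_w(B\psi_{x,\xi,w},\psi_{x,\xi,w})\,d\xi\,d\mu(x),
\]
where $w$ runs through an orthonormal basis.
\end{definition}

Each $\psi$ is a unit vector in $\Hc\cap\CT(\X)$. The sum over $w$ is independent of the basis, and depends continuously on $(x,\xi)$.

\begin{proposition}\label{prop:bessel}
If $\Lambda$ is large enough, then $\Theta(B)\le\tr B$ for every trace class operator $B\ge0$.
\end{proposition}

\begin{proof}
It suffices to take $B=(\cdot,f)f$. By Plancherel's theorem on $N_x$ and Bessel's inequality on $Gx$,
\[
\frac1{(2\pi h)^\nu}\int\sum_w|(f,\psi_{x,\xi,w})|^2d\xi\le\int_{\rn}\ell(x)^{-\nu}\varphi\Big(\frac{\dist(u,Gx)}{\ell(x)}\Big)^2|f(u)|^2du .
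\]
We therefore have to show that, for every $u$,
\begin{equation}\label{part}
\int_{\X_h}\big(1-\Lambda\eps(x)\big)\,\ell(x)^{-\nu}\varphi\Big(\frac{\dist(u,Gx)}{\ell(x)}\Big)^2d\mu(x)\le1 .
\end{equation}
If the integrand is non-zero at $x$, then $|\delta(u)-\delta(x)|\le\ell(x)=\eps(x)\delta(x)$. Hence $u\in\X\setminus F$, and
\[
\eps(u)/2\le\eps(x)\le2\eps(u),\qquad\ell(x)=\big(1+O(\eps(u))\big)\ell(u).
\]
As $\dist(u,Gx)=\dist(x,Gu)$, we can use the coordinates of Lemma \ref{lem:tube}(c) around $Gu$, and write $x=g(u+v)$ with $v\in N_u$, $|v|\le2\ell(u)$. The integrand is invariant, and integration over $Gu$ turns $d\mu(x)$ into
\[
J(v)\,V(u)\,V(u+v)^{-1}dv=\big(1+O(\eps(u))\big)dv .
\]
Replacing $\ell(x)$ by $\ell(u)$ changes $\ell^{-\nu}\varphi(|v|/\ell)^2$ by $O(\eps(u)\ell(u)^{-\nu})$. So the integral \eqref{part}, if it is not zero, is at most $(1-\Lambda\eps(u)/2)(1+C\eps(u))$, where $C$ does not depend on $\Lambda$. It remains to take $\Lambda\ge2C$.
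\end{proof}

We fix $\Lambda$ from now on. Next we show that a symbol acts on $\psi$ approximately as on a plane wave. Put $\omega(u)=g\xi$ for $u=g(x+v)$, $|v|<2\ell$, and $\omega(u)=0$ for all other $u$. This is well defined because $G_x$ fixes $\xi$.

\begin{lemma}\label{lem:wkb}
Let $Y\subset\rn$ be open, and let $b(u,\eta)$ be smooth on $Y\times\rn$ and of Schwartz class in $\eta$, with $\int|\partial_\eta^\alpha b(u,\eta)|\,d\eta\le C_b$ for $u\in Y$, $|\alpha|\le n+2$. Then, for every $\tau>0$,
\[
\norm{b(u,\tau D)\psi-b(u,\tau\omega(u)/h)\,\psi}_{\Lt(Y)}\le C\,C_b\,\tau/\ell .
\]
\end{lemma}

\begin{proof}
Write $b(u,\eta)=\int k(u,z)e^{i\sprod{\eta,z}}dz$, where $|k(u,z)|\le CC_b(1+|z|)^{-n-2}$. Then $b(u,\tau D)\psi(u)=\int k(u,z)\psi(u+\tau z)\,dz$. By Minkowski's inequality it is enough to prove that
\begin{equation}\label{transl}
\big\|\psi(\cdot+z)-e^{i\sprod{\omega,z}/h}\psi\big\|\le C|z|/\ell,\qquad z\in\rn .
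\end{equation}
This is trivial for $|z|\ge\ell$. For $|z|<\ell$, both functions vanish outside the tube $u=g(x+v)$, $|v|<2\ell$, whose volume is $O(V(x)\ell^\nu)$. By Lemma \ref{lem:tube}(b), the inverse of $\Gamma$ is defined on the ball of radius $3\ell$ about $x$, and has derivative $\1+O(\eps)$ there. Since $\Gamma(v)=x+v$, we obtain
\[
u+z=ge^{L_t}(x+v')\qquad\text{with}\qquad t+v'=v+g^{-1}z+O(\eps|z|).
\]
As $\xi\perp t$ and $\eps/h=1/\ell$, the phase of $\psi$ changes between $u$ and $u+z$ by
\[
\sprod{\xi,v'-v}/h=\sprod{\omega(u),z}/h+O(|z|/\ell).
\]
Moreover, $|t|+|v'-v|\le C|z|$. By \eqref{w} and Lemma \ref{lem:tube}, the amplitude of $\psi$ is $O(V(x)^{-1/2}\ell^{-\nu/2})$, and it changes by $O(V(x)^{-1/2}\ell^{-\nu/2}|z|/\ell)$. Squaring and integrating over the tube gives \eqref{transl}.
\end{proof}

\begin{proposition}\label{prop:quasi}
Let $\psi=\psi_{x,\xi,w}$, $a=a(x,\xi)$ and $\eps=\eps(x)$. Then
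\[
(SS^*\psi,\psi)=s(\xi)^2+O(\eps),\qquad\big|(E\psi,\psi)-\1_{\{a\le1\}}\big|\le\min\Big(1,\frac{C\eps^2}{|\xi|^2(1-a)^2}\Big).
\]
\end{proposition}

\begin{proof}
Since $s$ is radial, Lemma \ref{lem:wkb} with $b=s$ and $\tau=h$ shows that $S\psi$ and $S^*\psi$ both differ from $s(\xi)\psi$ by $O(\eps)$ in norm. This proves the first assertion. The second is trivial for $|\xi|<\eps$. So let $|\xi|\ge\eps$, and put $\tau=h/|\xi|$. Then $\tau\le\ell\le1$ and $\tau/\ell=\eps/|\xi|$. We write $f\approx f'$ if $\norm{f-f'}\le C\eps/|\xi|$.

Take a radial function $0\le k_0\in\CT(\rn)$, $k_0\ne0$, supported in the unit ball. Its Fourier transform is positive on the unit sphere, so a constant multiple $\beta(\eta)$ of $|\eta|^{2n+2}\hat k_0(\eta)$ equals $1$ there. The function $\tilde\psi=\beta(\tau D)\psi$ is supported within distance $2\ell$ of $Gx$, and therefore belongs to $\Hc\cap\CT(\X)$. By Lemma \ref{lem:wkb}, $\tilde\psi\approx\psi$. Furthermore,
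\[
\tau^{2m}A_0\tilde\psi=b(u,\tau D)\psi,\qquad b(u,\eta)=\tau^{2m}p(u,\eta/\tau)\,\beta(\eta).
\]
By \eqref{symb}, $|\partial_\eta^\alpha(\tau^{2m}p(u,\eta/\tau))|\le C_\alpha(1+|\eta|)^{2m}|\eta|^{-|\alpha|}$. As $\beta$ is a Schwartz function vanishing to order $2n+2$ at the origin, Lemma \ref{lem:wkb} applies to $b$ with $Y=\X$ and $C_b\le C$. For $u=g(x+v)$ in the support of $\psi$ we have
\[
b(u,\tau\omega(u)/h)=a(u,g\xi/|\xi|)+O(\tau)=a(x,\xi/|\xi|)+O(\ell),
\]
by \eqref{symb} and the invariance of $a$. Since $\ell=\eps\delta\le C\eps$, multiplication by $|\xi|^{2m}\le R^{2m}$ gives $h^{2m}A_\chi\tilde\psi\approx a\psi$. Hence
\[
Q\tilde\psi\approx q\psi,\qquad q=a-1+s(\xi)^2\in[2,C].
\]
Because $\|Q^{-1}\|\le1$, it follows that $Q^{-1}\psi\approx q^{-1}\tilde\psi\approx q^{-1}\psi$, and so
\[
K\psi\approx\zeta\psi,\qquad\zeta=\frac{s(\xi)^2}q=1+\frac{1-a}q .
\]
By the spectral theorem, $\norm{(K-\zeta)\psi}/|\zeta-1|$ is an upper bound for $\norm{(1-E)\psi}$ if $a<1$, and for $\norm{E\psi}$ if $a>1$. This is the second assertion.
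\end{proof}

\section{Computation of the leading term}

We can now evaluate the terms in \eqref{sandwich}. For a function $f$ on $\Omega_0$, put
\[
I(f)=\int_\X\int_{N_x}f(x,\xi)\,d\xi\,d\mu(x).
\]

\begin{proposition}\label{prop:traces}
Up to errors $O(h^{-\nu}\Rc(h))$, one has
\[
\Theta(E)=\frac{M_\chi}{(2\pi h)^\nu}I(\1_{\{a\le1\}}),\qquad\Theta(SS^*)=\frac{M_\chi}{(2\pi h)^\nu}I(s^2),\qquad\tr SS^*=\frac{M_\chi}{(2\pi h)^\nu}I(s^2).
\]
\end{proposition}

\begin{proof}
Along a ray in $N_x$ we have $a=(t/t_0)^{2m}$, where $t=|\xi|$, and $c\le t_0\le R$ by \eqref{ell} and \eqref{s}. Hence $|\xi|\,|1-a|\ge c\min(t,|t-t_0|)$ for $t\le R$. The integrals over $\xi$ of both errors in Proposition \ref{prop:quasi} are therefore $O(\eps)$. The weight $1-\Lambda\eps$, extended by zero to $\X\setminus\X_h$, differs from $1$ by at most $\Lambda\min(1,\eps)$. Since $\Rc(h)=\int_\X\min(1,\eps)\,d\mu$, the first two formulae follow.

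For the third, let $k(z)=(2\pi)^{-n}\int e^{i\sprod{z,\xi}}s(\xi)^2d\xi$, a Schwartz function. Then $\tr SS^*=\tr S^*S$ is the integral over $\X$ of the diagonal of the kernel of $P_\chi s(hD)^2$. At $x\notin F$, this diagonal equals
\begin{equation}\label{diag}
\frac{d_\chi}{h^n}\int_G\chi(g)\,k\Big(\frac{gx-x}h\Big)dg=\frac1{h^nV(x)}\int_{Gx}\gamma(u)\,k\Big(\frac{u-x}h\Big)d\sigma(u),
\end{equation}
where $\gamma(gx)$ is the mean value of $d_\chi\chi$ over $gG_x$. In particular, $\gamma(x)=M_\chi$.

We split the orbit into the piece $\{\Gamma(t):t\in\g x,\ |t|<c_1r\}$ and the rest. By Lemma \ref{lem:tube}(a), the rest has distance at least $c_1r/2$ from $x$. It contributes $O(h^{-n}(1+r/h)^{-\kappa-2})$ to \eqref{diag}. By Lemma \ref{lem:vol}, the integral of this bound over $\X$ is $O(h^{1-\nu})$, which is admissible because $\Rc(h)\ge c\sqrt h$. On the first piece we substitute $u=\Gamma(ht)$. Lemma \ref{lem:tube} gives
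\begin{gather*}
\gamma(u)=M_\chi+O(h|t|/r),\qquad d\sigma(u)=h^\kappa\big(1+O(h|t|/r)\big)dt,\\
|(u-x)/h-t|\le\min\big(|t|/2,\ Ch|t|^2/r\big).
\end{gather*}
Since $k$ and $\nabla k$ decay rapidly, this piece contributes
\[
\frac1{h^\nu V(x)}\Big(M_\chi\int_{\g x}k(t)\,dt+O\big(\min(1,h/r)\big)\Big).
\]
Now $\int_{\g x}k\,dt=(2\pi)^{-\nu}\int_{N_x}s^2d\xi$ by Fourier inversion, and $\min(1,h/r)\le\min(1,\eps)$. Integration over $\X$ completes the proof.
\end{proof}

It remains to recognize the volume in $W_\chi$. The principal stratum $\Reg\Omega_0$ of $\Omega_0$ is a submanifold of $\R^{2n}$ which is open and dense in $\Omega_0$, see \cite[Chapter 8]{OR}. Volumes in $\Omega_0/G$ are, by definition, Riemannian volumes in $\Reg\Omega_0/G$ for the quotient of the Euclidean metric. Equivalently, one integrates the reciprocal of the orbit volume over $\Reg\Omega_0$, as is done in \cite{CR}. The following is a standard fact on cotangent bundle reduction.

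\begin{lemma}\label{lem:liouville}
$I(\1_{\{a\le1\}})=\vol\big([a^{-1}((-\infty,1])\cap\Omega_0]/G\big)$.
\end{lemma}

\begin{proof}
Let $\Omega'=\{(x,\xi):x\in\X\setminus F,\ \xi\in N_x\}$. This is an open subset of $\Omega_0$ and a manifold of dimension $2n-\kappa$. All its isotropy groups are conjugate to $H_0$, so it lies in $\Reg\Omega_0$. Given $(x,\xi)\in\Reg\Omega_0$ with $x\in F$, choose $0\ne y\in F^\perp$ with $\xi\in\R y+F$. Then $(x+ty,\xi)\in\Omega_0$ for small $t\in\R$. Thus the function $(x',\xi')\mapsto\sprod{x',y}$ on $\Reg\Omega_0$, which vanishes outside $\Omega'$, has non-zero differential at $(x,\xi)$. It follows that $\Reg\Omega_0\setminus\Omega'$ is a null set.

Identify $(x,\xi)$ with $z=x+i\xi\in\C^n$. The gradient of $\sprod{Lx,\xi}$ is $iLz$, so the tangent space of $\Omega'$ at $z$ is $(i\g z)^\perp$. The tangent space of $\Omega'/G$, with its metric and its symplectic form, is therefore the complex subspace $(\g z+i\g z)^\perp$. Hence the Riemannian and the symplectic volume of $\Omega'/G$ agree. On the other hand, $\Omega'/G$ is the cotangent bundle of $(\X\setminus F)/G$, with fibers $N_x$, and $\sprod{\xi,dx}$ descends to its canonical one-form. So the symplectic volume is the product of the Lebesgue measure on $N_x$ and the Riemannian measure on $(\X\setminus F)/G$. By the coarea formula, the latter is the image of $\mu$.
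\end{proof}

\section{Proof of the main result}

We first obtain an estimate which requires nothing of the boundary.

\begin{theorem}\label{thm:general}
Under hypothesis {\rm(ii)}, with $h=\lambda^{-1/2m}$ and $\Rc$ as in \eqref{R},
\[
N_\chi(\lambda)=\lambda^{(n-\kappa)/2m}\big(W_\chi+O(\Rc(h))\big),\qquad\lambda\to+\infty .
\]
\end{theorem}

\begin{proof}
By Proposition \ref{prop:bessel}, the inequalities \eqref{sandwich} hold. Their right hand side is $O(h^{-\nu}\Rc(h))$ by Proposition \ref{prop:traces}. The same proposition and Lemma \ref{lem:liouville} give $\Theta(E)=h^{-\nu}(W_\chi+O(\Rc(h)))$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G\subset{\rm O}(n)$ be a compact group and $\X\subset\rn$ an invariant bounded open set, and suppose that {\rm(i)} and {\rm(ii)} hold. Let $A_0$ be a symmetric, $G$-invariant, classical pseudodifferential operator of order $2m>0$ satisfying \eqref{ell}. Then $A$ has discrete spectrum, and
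\[
N_\chi(\lambda)=\frac{d_\chi[\rho_{\chi|H_0}:1]}{(2\pi)^{n-\kappa}}\vol\big([a^{-1}((-\infty,1])\cap\Omega_0]/G\big)\,\lambda^{\frac{n-\kappa}{2m}}+O\big(\lambda^{\frac{n-\kappa-\theta}{2m}}\big),
\]
where one can take
\begin{enumerate}
\item[(a)] $\theta=1/4$ if $\kappa\le3$, and more generally whenever $\mu(\X\cap(\partial\X)_\rho)=O(\rho^{1/4})$;
\item[(b)] $\theta=1/(\kappa+1)$ if $\kappa\ge2$;
\item[(c)] $\theta=1/2$ if $\kappa=n-1$, or if $\partial\X\cap F=\emptyset$, or if $\X$ has Lipschitz boundary.
\end{enumerate}
\end{theorem}

\begin{proof}
Discreteness was noted in Section 2. Suppose that
\begin{equation}\label{layer}
\mu(\X\cap(\partial\X)_\rho)=O(\rho^{\vartheta})
\end{equation}
for some $0<\vartheta\le1$, $\vartheta\ne1/2$. Then $\mu\{x\in\X:\delta(x)<\rho\}\le C\rho^\vartheta$ by Lemma \ref{lem:vol}, and a dyadic decomposition gives
\[
\Rc(h)\le C\sum_{j\ge0,\ 2^jh\le C}2^{-j/2}(2^jh)^\vartheta=O\big(h^{\min(\vartheta,1/2)}\big).
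\]
By Theorem \ref{thm:general}, we may then take $\theta=\min(\vartheta,1/2)$.

Separating the regions $r<t$ and $r\ge t$, we get from (i) and Lemma \ref{lem:vol}
\[
\mu(\X\cap(\partial\X)_\rho)\le Ct+C\rho\,t^{-\kappa}.
\]
The choice $t=\rho^{1/(\kappa+1)}$ yields \eqref{layer} for all $\vartheta\le1/(\kappa+1)$. This proves (a) and (b).

If $\partial\X\cap F=\emptyset$, then $V\ge c$ near $\partial\X$, and (i) gives \eqref{layer} with $\vartheta=1$. This covers the case $\kappa=n-1$, in which $F=\{0\}$ by Lemma \ref{lem:vol}. Finally, let $\partial\X$ be Lipschitz, and $\rho\le t\le C$. Then $(\partial\X)_\rho$ meets each ball of radius $t$ in a set of volume $O(\rho t^{n-1})$, and $\X\cap\{t\le r<2t\}$ is covered by $O(t^{\kappa+1-n})$ such balls. Each dyadic range of $r\ge\rho$ thus contributes $O(\rho)$ to the left side of \eqref{layer}, and so does the region $r<\rho$. Hence \eqref{layer} holds for every $\vartheta<1$.
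\end{proof}

\section{Sharpness of the remainder estimate}

Theorem \ref{thm:main} gives $\theta=1/4$ under (i) and (ii) unless $4\le\kappa\le n-2$. We close by showing that this exception cannot be removed for any group in that range. First we determine these groups. The lemma is close to a classical theorem on actions on spheres with one orbit type, see \cite[Section IV.6]{bredon}, and we give a direct proof.

\begin{lemma}\label{lem:cyl}
If {\rm(ii)} holds and $\kappa\ge4$, then $G$ acts trivially on $F$ and transitively on the unit sphere of $F^\perp$.
\end{lemma}

\begin{proof}
Since $\dim G\ge4$, the group $G$ contains a two-dimensional torus, and some circle in this torus fixes a unit vector $y\in F^\perp$. Thus $H=G_y$ is non-trivial. Let $G'$ be the kernel of the action on $F$, and $\g'$ its Lie algebra. By \eqref{iso}, $G'$ contains the isotropy groups of all non-zero vectors of $F^\perp$. These groups are mutually isomorphic, so all those vectors are principal for $G'$ as well. Hence $H$ fixes the orthogonal complement $N$ of $\g'y$ in $F^\perp$. The orthogonal complement $U\ne0$ of the $H$-fixed vectors in $F^\perp$ therefore lies in $\g'y$.

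For $v\in N$, the map $Ly\mapsto Lv$, $L\in\g'$, is well defined and commutes with $H$, so it preserves $U$. It is symmetric on $U$, because
\[
\sprod{Lv,L'y}-\sprod{Ly,L'v}=-\sprod{[L,L']y,v}=0 .
\]
It thus has a real eigenvalue $t$, that is, $L(v-ty)=0$ for some $L$ with $Ly\ne0$. The isotropy group of $v-ty\in F^\perp$ is then strictly larger than $H$, which forces $v=ty$. So $N=\R y$, and $G'y$ is open in the unit sphere, hence equal to it. Finally, $G=G'H=G'$.
\end{proof}

\begin{theorem}\label{thm:sharp}
Assume {\rm(ii)} and $4\le\kappa\le n-2$, and let $1/(\kappa+1)<\theta<1/4$. Then there is a connected, invariant, bounded open set $\X$ satisfying {\rm(i)} such that, for $A_0=-\Delta$ and the trivial character $\chi$,
\[
N_\chi(\lambda)\le W_\chi\lambda^{(n-\kappa)/2}-c\,\lambda^{(n-\kappa-\theta)/2}
\]
for all large $\lambda$. In particular, the remainder is not $O(\lambda^{(n-\kappa-1/4)/2})$.
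\end{theorem}

\begin{proof}
By Lemma \ref{lem:cyl} we have $F^\perp=\R^{\kappa+1}$ and $F=\R^{\nu-1}$ with $\nu\ge2$, and the invariant functions of $(y,z)\in F^\perp\times F$ are the functions of $r=|y|$ and $z$. Put $\alpha=\theta/(1-\theta)$, so that $1/\kappa<\alpha<1$. With $r_j=j^{-\alpha}$, $j\ge1$, let
\[
\X=\big\{0<|y|<1,\ z\in(1,3)^{\nu-1}\big\}\setminus\bigcup_{j\ge2}\big\{|y|=r_j,\ z_1\le2\big\}.
\]
This set is open, connected and invariant, and $0\notin\partial\X$. The $\rho$-neighborhoods of the axis and of the slits with $r_j\le\rho$ lie in $\{|y|<2\rho\}$. Therefore
\[
\vol(\partial\X)_\rho\le C\Big(\rho+\rho^{\kappa+1}+\rho\sum_jr_j^\kappa\Big)=O(\rho),
\]
and (i) holds. Since $\mu$ projects to $dr\,dz$, Lemma \ref{lem:liouville} gives $W_\chi=(2\pi)^{-\nu}2^{\nu-1}\omega_\nu$, where $\omega_\nu$ is the volume of the unit ball in $\R^\nu$.

Multiplication by $r^{\kappa/2}$ transforms the Dirichlet integral on invariant functions in $\CT(\X)$ into the form
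\[
\int\Big(|\nabla f|^2+\frac{\kappa(\kappa-2)}{4r^2}|f|^2\Big)dr\,dz
\]
in $\Lt(dr\,dz)$. The counting function can only increase if we drop the potential, cut the domain along $z_1=2$, and impose Neumann conditions on all faces $z_i={\rm const}$. We are left with the Laplacians on boxes $\mathcal I\times B$. Here $\mathcal I$ is $(0,1)$ or one of the intervals $(r_{j+1},r_j)$, with Dirichlet conditions, and $B$ is a translate of $(0,1)\times(0,2)^{\nu-2}$, with Neumann eigenvalues $\lambda_i\ge0$. If $\mathcal I$ has length $l$, the box has $\sum_i\lfloor l\pi^{-1}(\lambda-\lambda_i)_+^{1/2}\rfloor$ eigenvalues $\le\lambda$. This number is zero for $l\le\lambda^{-1/2}$, and it is always at most $lZ(\lambda)$, where
\[
Z(\lambda)=\frac1\pi\sum_i(\lambda-\lambda_i)_+^{1/2}=\tfrac12W_\chi\lambda^{\nu/2}+O(\lambda^{(\nu-1)/2})
\]
by comparison of the lattice sum with an integral. For $j\ge j_0=\lceil\lambda^{(1-\theta)/2}\rceil$ we have $r_j-r_{j+1}\le j^{-\alpha-1}\le\lambda^{-1/2}$. Hence $N_\chi(\lambda)\le(2-r_{j_0})Z(\lambda)$. Since $r_{j_0}\ge c\lambda^{-\theta/2}$, the theorem follows.
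\end{proof}

The step of \cite{CR} that fails for these domains is the last estimate in the proof of its Lemma 10. There, an integral of reciprocal orbit volumes is taken to be bounded near $\partial\X$ because $0\notin\partial\X$. In the example it is unbounded near the axis $F$, which meets $\partial\X$.

\end{document}
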